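\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dto}{\stackrel{d}{\to}}

\title{A Short Proof of the Limit Theorem for Smooth Integrated Functionals of the Grenander Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Mukherjee and Sen on the $\sqrt n$-limit of the Grenander based plug-in estimator of $\int g(f(x),x)\,dx$, where $f$ is a bounded nonincreasing density on $[0,\infty)$. The original proof relies on a Hellinger rate derived from bracketing entropy, on Hadamard directional differentiability of the least concave majorant, and on the corresponding delta method. We replace these by two short deterministic arguments, one based on integration by parts and the other on the chord inequality for convex functions. The only probabilistic inputs are Donsker's theorem and a union bound. The proof also shows that the tail condition in the original theorem can be dropped. The accompanying results on efficiency follow from the ordinary central limit theorem.

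\medskip\noindent
\textit{Keywords:} efficient estimation, Grenander estimator, least concave majorant, plug-in principle, shape constraints.
\end{abstract}

\section{Introduction}
The most direct way to estimate a functional of a density is to evaluate it at a density estimator. When the density is nonincreasing, the maximum likelihood estimator of \citet{G56} lets one do this without choosing a bandwidth. \citet{MS19} found the limiting distribution of the resulting estimator for a wide class of integral functionals, allowing the density to have jumps, flat pieces and unbounded support. This paper gives an elementary proof of their result.

\subsection{The problem and our contributions}
Let $X_1,\dots,X_n$ be an i.i.d.\ sample from a law $P$ on $[0,\infty)$ with nonincreasing density $f$ and distribution function $F$. Write $\F_n$ for the empirical distribution function, $\hat F_n$ for its least concave majorant (LCM) on $[0,\infty)$, and $\hat f_n$ for the Grenander estimator, i.e., the left derivative of $\hat F_n$. Given a function $g$, we estimate
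\[
\tau(g,f):=\int_0^\infty g(f(x),x)\,dx
\]
by $\tau(g,\hat f_n)$. As in \citet{MS19}, Taylor's formula splits the error into a linear term, which is integrated by parts, and a quadratic remainder. The difficulty lies in controlling these two terms, and our treatment of both is different.

For the remainder, we bound $\|\hat f_n-f\|_2^2$ by how well the empirical process can be approximated by a single smooth function. Continuity of the Brownian bridge then gives $\|\hat f_n-f\|_2^2=o_\P(n^{-1/2})$, whatever the tail of $f$. For the linear term, we note that bounded pointwise convergence of $\sqrt n(\hat F_n-F)$ is enough. This convergence holds because $\hat F_n-F$ is concave wherever $F$ is affine, and convex wherever $\hat F_n$ is affine.

\subsection{Relation to the literature}
Linear functionals of $\hat f_n$ were studied, for compactly supported $f$, by \citet{J14}, who also treats the entropy, and by \citet{S15}. The general result is Theorem~2.2 of \citet{MS19}. Its proof bounds the remainder through the Hellinger rate in \citet[Theorem~7.12]{vdG00}, which is where a tail condition enters, and through the result of \citet{WS93} on $\hat f_n(0+)$. For the linear term it invokes the functional limit theorem of \citet{BF17}, which combines directional differentiability of the LCM operator with the delta method of \citet{Sh91}. None of these results is used below.

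Several of our ingredients have precedents. The pointwise limit in Step~2 of our proof is known, in a stronger uniform form, from \citet{BF17}; see also \citet{C02} and \citet{BM15}. We supply only a short direct derivation. Inequality~\eqref{eq:marshall} is the lemma of \citet{M70}, and \eqref{eq:tight} is a crude version of an exact formula of \citet{D45}. Inequality~\eqref{eq:basic} is the usual basic inequality of monotone least squares \citep[see][]{RWD88}. \citet{Sha18} bounds a weighted $L_2$ error of $\hat f_n$ by the Kolmogorov--Smirnov statistic. Such a bound has order $n^{-1/2}$, just short of what is needed here. To gain the missing factor we approximate the noise by a smooth function, a device familiar from regularization theory \citep[see, e.g.,][]{BHK16}.

\subsection{Outline of the paper}
Section~\ref{sec:tau} gives the notation, the assumptions and the main results. Section~\ref{sec:mu} specializes to integrands that do not depend on $x$, and Section~\ref{sec:disc} comments on the scope of the argument. The proofs are in Section~\ref{sec:proofs}.

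\section{The Plug-in Estimator of $\tau(g,f)$}\label{sec:tau}

\subsection{Preliminaries}
Let $s:=\sup\{x:F(x)<1\}\in(0,\infty]$ and $I:=(0,s)$. Integrals without limits are over $I$, the norm $\|\cdot\|_\infty$ is the supremum norm on $[0,\infty)$, and $\P_n$ is the empirical measure. Put
\[
\D_n:=\sqrt n(\F_n-F),\qquad \hat\D_n:=\sqrt n(\hat F_n-F),\qquad \G:=\B\circ F,
\]
where $\B$ is a standard Brownian bridge with continuous paths. We use Donsker's theorem in its almost sure form \citep[Theorem~3.1.1, with the quantile transformation]{SW86}: there is a probability space carrying $\B$ and, for each $n$, an i.i.d.\ sample of size $n$ from $P$, such that
\begin{equation}\label{eq:donsker}
\varepsilon_n:=\|\D_n-\G\|_\infty\to0\qquad\text{almost surely.}
\end{equation}
Our results concern only the law of $\G$ and the law of each sample, so we work on this space.

Almost surely the order statistics satisfy $0<X_{(1)}<\dots<X_{(n)}<s$. The graph of $\hat F_n$ is then a polygonal line whose \emph{knots} are $0$ and some of the observations, the last being $X_{(n)}$. At each knot $\hat F_n=\F_n$. The density $\hat f_n$ jumps only at knots and vanishes beyond $X_{(n)}$. Since $F+\|\F_n-F\|_\infty$ is a concave majorant of $\F_n$,
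\begin{equation}\label{eq:marshall}
\D_n\le\hat\D_n\le\|\D_n\|_\infty .
\end{equation}

To describe the limit, let $T_x$ be the largest open subinterval of $(0,\infty)$ that contains $x$ and on which $F$ is affine. If there is no such interval, let $T_x:=\{x\}$. Define
\begin{equation}\label{eq:Ghat}
\hat\G(x):=\inf\{\eta(x):\ \eta\text{ is bounded and concave on }T_x,\ \eta\ge\G\text{ on }T_x\}.
\end{equation}
This is the process written $\mathcal M_F'\G$ in \citet{MS19}; here \eqref{eq:Ghat} is simply its definition. Clearly $\hat\G(x)\ge\G(x)$, with equality if $T_x=\{x\}$, and $\hat\G=0$ outside $I$.

Lastly, if $\chi$ has bounded variation on $I$, then $d\chi$ denotes the finite signed measure on $I$ induced by its right-continuous version. If $H(x)=\int_0^xH'(t)\,dt$ with $H'\in L_1(I)$ and $\int H'\,dx=0$, then Fubini's theorem gives
\begin{equation}\label{eq:parts}
\int\chi H'\,dx=-\int H\,d\chi .
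\end{equation}

\subsection{Assumptions}
We keep the labels of \citet{MS19}. Dots denote derivatives of $g$ in its first argument.
\begin{itemize}
\item[(A1)] The density $f$ is nonincreasing and $f(0+)<\infty$.
\item[(A3)] The function $g$ is measurable, $\tau(g,f)$ is finite, and $g(\cdot,x)\in C^2([0,\infty))$ for each $x$. Moreover,
\begin{itemize}
\item[(a)] $K_B:=\sup\{|\ddot g(z,x)|:0\le z\le B,\ x\in I\}$ is finite for every $B>0$;
\item[(b)] $\psi(x):=\dot g(f(x),x)$ has bounded variation on $I$.
\end{itemize}
\end{itemize}
Their remaining condition, (A2), asks that $\int_{\{f<1\}}f^{1-\alpha}\,dx<\infty$ for some $\alpha\in(0,1]$. We do not assume it.

\subsection{Limiting distribution of $\tau(g,\hat f_n)$}
The main theorem is the following. It is proved in Section~\ref{pf:main}.

\begin{theorem}\label{thm:main}
Under (A1) and (A3),
\[
\sqrt n\big(\tau(g,\hat f_n)-\tau(g,f)\big)\dto Y:=-\int\hat\G(x)\,d[\dot g(f(x),x)].
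\]
\end{theorem}

\begin{remark}[Heavy tails]
Theorem~\ref{thm:main} is Theorem~2.2 of \citet{MS19} with (A2) removed. For instance, it covers $f(x)=1/\{(x+e)\log^2(x+e)\}$, for which (A2) fails.
\end{remark}

The next result, proved in Section~\ref{pf:normal}, gives a condition under which $Y$ is normal with the nonparametric efficient variance.

\begin{theorem}\label{thm:normal}
In addition to (A1) and (A3), suppose that $\psi$ is constant on every open subinterval of $I$ on which $f$ is constant. Then
\[
\sqrt n\big(\tau(g,\hat f_n)-\tau(g,f)\big)=\sqrt n(\P_n-P)[\psi]+o_\P(1),
\]
and $Y=-\int\G\,d\psi$ has the law $N\big(0,\Var(\psi(X_1))\big)$.
\end{theorem}

\begin{remark}[Strict concavity]
The extra hypothesis is vacuous when $F$ is strictly concave, so Theorem~\ref{thm:normal} contains Theorem~2.3 of \citet{MS19}. For linear functionals, the role of constancy on the flat parts of $f$ is already visible in \citet{J14} and \citet{S15}.
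\end{remark}

\section{Efficient Estimation of $\mu(h,f)$}\label{sec:mu}
Consider $\mu(h,f):=\int_0^\infty h(f(x))\,dx$ for $h\in C^2([0,\infty))$. We normalize $h(0)=0$, which makes this integral converge under (A1) and leaves $h(\hat f_n)-h(f)$ unchanged. Since $h'$ is Lipschitz on $[0,f(0+)]$ and $f$ is monotone, $\psi=h'\circ f$ has bounded variation. Thus $g(z,x)=h(z)$ satisfies (A3). Also, $\psi$ is constant wherever $f$ is. Theorem~\ref{thm:normal} therefore gives Theorem~3.1 of \citet{MS19}, again without (A2).

\begin{corollary}\label{cor:mu}
Under (A1), for every such $h$,
\[
\sqrt n\big(\mu(h,\hat f_n)-\mu(h,f)\big)\dto N\big(0,\Var(h'(f(X_1)))\big).
\]
\end{corollary}

Their Corollary~4.2, on the functional $\int h(f)f\,dx$, follows by applying Corollary~\ref{cor:mu} to $z\mapsto zh(z)$.

\section{Discussion}\label{sec:disc}
The proof is short because its two intermediate statements ask for no more than the theorem needs. We show that $\|\hat f_n-f\|_2^2$ is $o_\P(n^{-1/2})$, without seeking the rate $n^{-2/3}$, and that $\hat\D_n$ converges pointwise, without seeking uniformity. Given \eqref{eq:donsker}, the proof of Theorem~\ref{thm:main} uses independence only to show that $\hat f_n(0+)=O_\P(1)$.

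When $f$ is uniform, the limit in Corollary~\ref{cor:mu} is degenerate. The second order behavior in that case is a separate question that we do not address; see \citet{GP83}, \citet[Theorem~3.2]{MS19} and \citet{Gr19}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}
Let $\Delta_n:=\hat f_n-f$ and $V_n:=\hat f_n(0+)+f(0+)$. On $I$, both densities are bounded by $V_n$, and so is the total variation of $\Delta_n$. Both densities vanish beyond $s$. Taylor's formula and \eqref{eq:parts}, with $H=\hat\D_n$, give
\begin{equation}\label{eq:taylor}
\sqrt n\big(\tau(g,\hat f_n)-\tau(g,f)\big)=\sqrt n\int\psi\,\Delta_n\,dx+R_n=-\int\hat\D_n\,d\psi+R_n,
\end{equation}
where $|R_n|\le\frac12K_{V_n}\sqrt n\,\|\Delta_n\|_2^2<\infty$.

\medskip\noindent
\textbf{Step 1}: In Section~\ref{pf:step1} we show that
\begin{equation}\label{eq:step1}
\sqrt n\,\|\Delta_n\|_2^2/V_n\to0\ \text{ almost surely},\qquad V_n=O_\P(1).
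\end{equation}
As $K_B$ is finite and nondecreasing in $B$, it follows that $R_n=o_\P(1)$.

\medskip\noindent
\textbf{Step 2}: In Section~\ref{pf:step2} we show that, almost surely,
\begin{equation}\label{eq:step2}
\hat\D_n(x)\to\hat\G(x)\qquad\text{for every }x\in I.
\end{equation}
By \eqref{eq:donsker} and \eqref{eq:marshall}, $\sup_n\|\hat\D_n\|_\infty<\infty$ almost surely. Dominated convergence then gives $-\int\hat\D_n\,d\psi\to Y$ almost surely. Hence \eqref{eq:taylor} converges to $Y$ in probability, which proves the theorem. \qed

\subsubsection{Proof of \eqref{eq:step1}}\label{pf:step1}
The function $\hat\D_n-\D_n$ is nonnegative and vanishes at the jumps of the step function $\hat f_n$. Therefore
\[
\int(\hat\D_n-\D_n)\,d\Delta_n=\int(\hat\D_n-\D_n)\,d(-f)\ge0,
\]
and by \eqref{eq:parts},
\begin{equation}\label{eq:basic}
\sqrt n\,\|\Delta_n\|_2^2=-\int\hat\D_n\,d\Delta_n\le-\int\D_n\,d\Delta_n .
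\end{equation}
Let $\phi$ be any $C^1$ function with compact support in $I$. By \eqref{eq:parts} with $H=\phi$, the right side of \eqref{eq:basic} equals
\[
\int(\phi-\D_n)\,d\Delta_n+\int\phi'\Delta_n\,dx
\ \le\ V_n\|\D_n-\phi\|_\infty+\frac{\|\phi'\|_2^2}{2\sqrt n}+\frac{\sqrt n}{2}\|\Delta_n\|_2^2 .
\]
Absorbing the last term into the left side of \eqref{eq:basic}, we obtain
\[
\sqrt n\,\|\Delta_n\|_2^2\le2V_n\|\D_n-\phi\|_\infty+n^{-1/2}\|\phi'\|_2^2 .
\]
This inequality is deterministic and holds for all $\phi$ at once. Since $V_n\ge f(0+)>0$, on every sample path with $\varepsilon_n\to0$ it gives
\[
\limsup_{n\to\infty}\ \sqrt n\,\|\Delta_n\|_2^2/V_n\le2\inf_\phi\|\G-\phi\|_\infty .
\]
The infimum is zero, because $\G$ is continuous, tends to $0$ at both ends of $I$, and vanishes outside $I$.

It remains to bound $\hat f_n(0+)=\max_k k/(nX_{(k)})$. If this exceeds $M$, then for some $k$ there are at least $k$ observations in $[0,k/(nM)]$. Since $F(x)\le f(0+)x$ and $\binom nk\le(en/k)^k$,
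\begin{equation}\label{eq:tight}
\P\big(\hat f_n(0+)>M\big)\le\sum_{k=1}^n\binom nk\Big(\frac{kf(0+)}{nM}\Big)^k\le\sum_{k=1}^\infty\Big(\frac{ef(0+)}{M}\Big)^k .
\end{equation}
The last sum does not depend on $n$ and tends to $0$ as $M\to\infty$. \qed

\subsubsection{Proof of \eqref{eq:step2}}\label{pf:step2}
Fix a sample path with $\varepsilon_n\to0$ and a point $x\in I$.

\emph{Lower bound.} Since $F$ is affine on $T_x$, the bounded function $\hat\D_n+\varepsilon_n$ is concave there. It majorizes $\G$ by \eqref{eq:marshall}. Hence $\hat\D_n(x)+\varepsilon_n\ge\hat\G(x)$ by \eqref{eq:Ghat}, and $\liminf_n\hat\D_n(x)\ge\hat\G(x)$.

\emph{Upper bound.} Since $\F_n(x)\to F(x)<1$, for large $n$ there are consecutive knots $u_n\le x<v_n$. Write $x=\lambda_nu_n+(1-\lambda_n)v_n$. On $[u_n,v_n]$ the function $\hat F_n$ is affine, so $\hat\D_n$ is convex there. It equals $\D_n$ at both endpoints, so
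\begin{equation}\label{eq:chord}
\hat\D_n(x)\le\lambda_n\D_n(u_n)+(1-\lambda_n)\D_n(v_n).
\end{equation}
Pass to a subsequence along which $\hat\D_n(x)$ tends to its limit superior $L$ and
\[
(u_n,v_n,\lambda_n)\to(u,v,\lambda)\in[0,x]\times[x,\infty]\times[0,1].
\]
By \eqref{eq:marshall}, $\hat F_n\to F$ uniformly, so $F$ is affine on $(u,v)$. This forces $v<\infty$: otherwise the bounded function $F$ would be constant on $[x,\infty)$, contradicting $F(x)<1$. Letting $n\to\infty$ in \eqref{eq:chord}, and using $\varepsilon_n\to0$ and the continuity of $\G$, we get
\[
L\le\lambda\G(u)+(1-\lambda)\G(v),\qquad\text{where }x=\lambda u+(1-\lambda)v .
\]
If $x\in\{u,v\}$, this bound equals $\G(x)\le\hat\G(x)$. Otherwise $x\in(u,v)\subset T_x$. In that case any concave majorant of $\G$ on $T_x$ lies above every chord of $\G$ with endpoints in $(u,v)$. By continuity of $\G$, it also lies above the chord over $[u,v]$ at the point $x$. In both cases $L\le\hat\G(x)$. \qed

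\subsection{Proof of Theorem~\ref{thm:normal}}\label{pf:normal}
On the open set $\{x\in I:T_x\ne\{x\}\}$ the density $f$ is locally constant, and hence so is $\psi$. This set is therefore $|d\psi|$-null, and elsewhere in $I$ we have $\hat\G=\G$. By \eqref{eq:donsker},
\[
Y=-\int\G\,d\psi=-\lim_{n\to\infty}\int\D_n\,d\psi\qquad\text{almost surely.}
\]
For all but countably many $t\in I$ we have $\int\mathbf 1\{t\le x\}\,d\psi(x)=\psi(s-)-\psi(t)$. Integrating in $t$ with respect to $\sqrt n(\P_n-P)$ gives, almost surely,
\[
-\int\D_n\,d\psi=\sqrt n(\P_n-P)[\psi].
\]
Thus $\sqrt n(\P_n-P)[\psi]$ and \eqref{eq:taylor} both converge to $Y$ in probability, which proves the expansion. Since $\psi$ is bounded, the central limit theorem identifies the law of $Y$ as $N\big(0,\Var(\psi(X_1))\big)$. \qed

\end{document}
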